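\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\dav}{d_{\mathrm{av}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

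\begin{document}

\title[Lifetime of dispersion managed solitons]{Exponentially long lifetime of dispersion managed solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{dispersion management, averaging, exponential stability, local smoothing}
\thanks{\textit{MSC2020 classification}. 35Q55, 35Q60, 35B35, 37K45.}

\begin{abstract}
We prove that dispersion managed solitons persist in the original, non--averaged cubic Schr\"odinger equation for exponentially long times. Let $\veps$ be the period of the dispersion map. For positive average dispersion and any mass we construct pulses, close to the ground states of the Gabitov--Turitsyn equation, which repeat themselves up to a phase and an exponentially small error until time $e^{c/\sqrt\veps}$. For zero average dispersion the set of ground states is orbitally stable in $L^2(\R)$ until time $e^{c/\veps}$. The known averaging theorems cover bounded times.
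\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{The lifetime problem}
We prove lower bounds for the lifetime of solitons of the dispersion managed nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:main}
\begin{cases}
 i\partial_t u+\big(\dav+\veps^{-1}d_0(t/\veps)\big)\partial_x^2u+|u|^2u=0,\\
 u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $x,t\in\R$, $\dav\ge0$, and $\veps>0$ is small. Our only assumption on the profile $d_0$ is:

\smallskip\noindent
\textbf{A) Dispersion profile:} $d_0$ is real, locally integrable, $1$--periodic, and has mean zero. For some $c_0>0$, the interval $[0,1]$ splits into finitely many intervals on each of which either $d_0\ge c_0$ or $d_0\le-c_0$.

\smallskip\noindent
This includes every piecewise constant, nowhere vanishing profile of mean zero.

Let $T_r=e^{ir\partial_x^2}$, $D(\tau)=\int_0^\tau d_0$, and $P(z)=|z|^2z$. By assumption A, the image of Lebesgue measure on $[0,1]$ under $D$ has a bounded density $\psi$ with compact support. Averaging the equation for $v(t)=T_{D(t/\veps)}^{-1}u(t)$ over a period gives the Gabitov--Turitsyn equation \cite{GT},
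\begin{equation}\label{eq:GT}
 i\partial_tv+\dav\partial_x^2v+Q(v)=0,\qquad Q(v)=\int_\R T_r^{-1}P(T_rv)\,\psi(r)dr .
\end{equation}
It conserves the mass $\|v\|^2=\|v\|_{L^2}^2$ and the energy
\[
 E(v)=\frac{\dav}{2}\|v'\|^2-\calN(v),\qquad \calN(v)=\frac14\int_0^1\|T_{D(\tau)}v\|_{L^4}^4\,d\tau .
\]
Put $X=H^1(\R)$ if $\dav>0$ and $X=L^2(\R)$ if $\dav=0$. For $\lambda>0$ let $E_\lambda$ be the infimum of $E$ over $\{f\in X:\|f\|^2=\lambda\}$ and let $S_\lambda$ be the set of minimizers. These ground states are the \emph{dispersion managed solitons}. We use the following known facts: $-\infty<E_\lambda<0$, $S_\lambda\neq\emptyset$, and for $f_n\in X$
\begin{equation}\label{eq:compact}
 \|f_n\|^2=\lambda,\quad E(f_n)\to E_\lambda\qquad\Longrightarrow\qquad \dist_X(f_n,S_\lambda)\to0 .
\end{equation}
For bounded, compactly supported $\psi$ they are contained in \cite{CHL17,HL} and \cite[Section 7]{CHL}. The first results, for the two--step profile, are in \cite{Kunze,ZGJT}.

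The set $S_\lambda$ is orbitally stable under \eqref{eq:GT} for all times \cite{CHL,HKS,ZGJT}. For \eqref{eq:main} much less is known. The averaging theorems of \cite{CKL,CL,ZGJT} compare the two equations on bounded intervals of $t$. Equation \eqref{eq:main} does not conserve $E$, and for $\dav>0$ a soliton is in resonance with linear radiation. The problem is whether solitons of \eqref{eq:main} outlive the averaging approximation, and by how much. Our first theorem answers this for positive average dispersion.

\begin{theorem}[Lifetime for $\dav>0$]\label{thm:positive}
Let $d_0$ satisfy assumption {\rm A}, $\dav>0$, and $\lambda>0$. There are constants $c,C,\veps_0>0$ and, for $0<\veps<\veps_0$, profiles $f_\veps\in H^1(\R)$ and frequencies $\omega_\veps>0$ such that
\[
 \|f_\veps\|^2=\lambda,\qquad \lim_{\veps\to0}\dist_{H^1}(f_\veps,S_\lambda)=0,
\]
and the following holds. If
\begin{equation}\label{eq:delta}
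 e^{-c/\sqrt\veps}\le\delta\le\veps^{10}\qquad\text{and}\qquad\|u_0-f_\veps\|_{H^1}\le\delta,
\end{equation}
then the solution of \eqref{eq:main} satisfies
\begin{align}
 \|u(n\veps)-e^{i\omega_\veps n\veps}f_\veps\|_{H^1}&\le\delta^{1/2}&&\text{for integers }0\le n\le\delta^{-1/10},\label{eq:strobo}\\
 \|u(t)-e^{i\omega_\veps t}T_{D(t/\veps)}f_\veps\|_{H^1}&\le C\veps&&\text{for }0\le t\le\veps\delta^{-1/10}.\label{eq:shape}
\end{align}
In particular, the solution with $u_0=f_\veps$ obeys \eqref{eq:shape} for $0\le t\le e^{c/(20\sqrt\veps)}$.
\end{theorem}

For zero average dispersion the time is longer and the perturbations may have a fixed size.

\begin{theorem}[Orbital stability for $\dav=0$]\label{thm:zero}
Let $d_0$ satisfy assumption {\rm A}, $\dav=0$, and $\lambda>0$. There are constants $c,C,\veps_0>0$ such that for $0<\veps<\veps_0$ and $\|u_0\|\le2\sqrt\lambda$ the function $v(t)=T_{D(t/\veps)}^{-1}u(t)$ satisfies
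\begin{equation}\label{eq:adiabatic}
 |E(v(t))-E(u_0)|\le C\veps\qquad\text{for }0\le t\le e^{c/\veps}.
\end{equation}
Moreover, for every $\eta>0$ there are $\delta,\veps_1>0$ such that $\dist_{L^2}(u_0,S_\lambda)<\delta$ and $0<\veps<\veps_1$ imply
\[
 \dist_{L^2}(v(t),S_\lambda)<\eta\qquad\text{for }0\le t\le e^{c/\veps}.
\]
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item The mass is arbitrary. We assume neither uniqueness nor non--degeneracy of the ground states, and no spectral condition on the linearized operator.
\item In Theorem \ref{thm:positive} the admissible perturbations shrink with $\veps$. We do not prove exponentially long stability under perturbations of a fixed size when $\dav>0$. The exponents $10$, $1/10$, and $1/2$ in \eqref{eq:delta}--\eqref{eq:shape} are not optimized.
\item We expect the power $\veps^{-1/2}$ in the lifetime to be optimal, for the reason given below. We do not prove an upper bound on the lifetime.
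\end{enumerate}
\end{remarks}

\subsection{The connection to nonlinear optics}
In a glass fiber, $t$ is the distance along the cable and $\veps$ is the length of one cell of the dispersion map. Simulations show pulses which keep their shape over very many cells, see \cite{NDFK} and the review \cite{TBF}. For $\dav>0$, however, the map couples a pulse of frequency $\omega$ to linear waves whose wave number $\xi$ satisfies
\[
 \omega+\dav\xi^2\in2\pi\veps^{-1}\mathbb{Z}.
\]
The resulting radiation loss was computed formally by Yang and Kath \cite{YK} and by Pelinovsky and Yang \cite{PY}. The first resonance is at $|\xi|\sim\veps^{-1/2}$, and the Fourier transform of a ground state decays exponentially \cite{GH}. This suggests a lifetime of order $e^{C/\sqrt\veps}$, which is the order reached in Theorem \ref{thm:positive}.

A small radiation rate alone does not give a long lifetime, since the error might be amplified by the linearized flow. Higher order averaging has the same limitation. Pelinovsky and Zharnitsky \cite{PZ} computed the first correction to $E$. Matthies and Scheel \cite{MS} obtained exponentially small remainders for Hamiltonian evolution equations, which can be used only as long as a Gevrey norm of the solution stays under control. Bambusi, Faou, and Gr\'ebert \cite{BFG} proved long time stability of solitons for fully discrete splitting schemes, where a frequency cut--off removes the resonant modes. The averaging results of \cite{CMV,Murphy} concern the different regime of fast dispersion management.

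Our starting point is the method of Choi, Hundertmark, and Lee \cite{CHL} for the averaged equation. They differentiate conserved quantities in the interaction picture, a twisting trick for which they cite \cite{Ozawa} among others. They use the density $\psi$ to import space--time bounds for the free group, and they deduce stability from conservation and compactness, following \cite{CaLi}. We apply these ideas to the period map of \eqref{eq:main}, which has no conserved energy.

For $\dav>0$ we cut off frequencies above a small multiple of $\veps^{-1/2}$. Twisting gives a generating function for the truncated period map, a classical tool for symplectic maps near the identity. We show that it is conserved up to the \emph{cube} of the displacement, so that its near minimizers are stable with only polynomial losses. The density of the accumulated dispersion gives a local smoothing bound, which shows that the discarded frequencies stay negligible for exponentially long times.

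For $\dav=0$ the $L^2$ bound of \cite{CHL} makes the period map analytic on $L^2(\R)$. We can then adapt the finite dimensional interpolation arguments of Neishtadt \cite{Neishtadt} and Benettin and Giorgilli \cite{BG}, using iterated differences as in Gelfreich and Vieiro \cite{GV}.

Section \ref{sec:estimates} contains the basic estimates. The energy of the truncated period map is studied in Section \ref{sec:energy}, and the pulse is constructed in Section \ref{sec:pulse}. Theorem \ref{thm:positive} is proved in Section \ref{sec:positive} and Theorem \ref{thm:zero} in Section \ref{sec:zero}.

\section{Linear and nonlinear estimates}\label{sec:estimates}
We write $\la f,g\ra=\int\overline fg\,dx$ and $P'(\vphi)h=2|\vphi|^2h+\vphi^2\overline h$. Derivatives of maps are taken over the reals and denoted by $\mathrm d$. The Fourier projections onto $|\xi|\le M$ and $|\xi|>M$ are $\Pi_{\le M}$ and $\Pi_{>M}$.

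Until the end of Section \ref{sec:positive} we fix $a=\dav>0$ and $\lambda>0$, and $\veps$ is sufficiently small. Implicit constants depend only on $a,\lambda,d_0$ unless stated otherwise. Put
\[
 r(t)=at+D(t/\veps),\qquad d(t)=r'(t),\qquad U(t)=T_{r(t)} .
\]
By a solution of $i\partial_th+d\,\partial_x^2h+F=0$ we mean a function with
\[
 U(t)^{-1}h(t)=h(0)+i\int_0^tU(t')^{-1}F(t')\,dt' .
\]
For an $H^1$ solution of \eqref{eq:main} the twisted function $U^{-1}u$ is thus differentiable, and $\frac{d}{dt}\|u\|^2=2\re\la u,iP(u)\ra=0$.

For $s\ge0$ we use the norms
\[
 \|h\|_s=\big\|(1+\xi^2)^{1/2}e^{s|\xi|}\,\widehat h\,\big\|,\qquad\text{so that }\|h\|_0=\|h\|_{H^1}.
\]
They are invariant under $U(t)$ and complex conjugation. Since $H^1(\R)$ is an algebra and $e^{s|\xi|}\le e^{s|\xi-\eta|}e^{s|\eta|}$, we have
\begin{equation}\label{eq:algebra}
 \|h_1h_2\|_s\lesssim\|h_1\|_s\|h_2\|_s\qquad\text{uniformly in }s\ge0 .
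\end{equation}
The contraction principle now gives the \emph{one period bound}: if $\veps\le\veps_0(R)$ and $\|u_0\|_s\le R$, then \eqref{eq:main} has a unique solution on $[0,\veps]$, and $\|u(t)\|_s\le2R$ there. The same holds with $P$ replaced by $\Pi_{\le M}P$.

Although $r(t)$ oscillates rapidly, the usual local smoothing estimate \cite{KPV} survives.

\begin{lemma}[Local smoothing]\label{lem:smoothing}
For $0\le\beta\in L^1(\R)$, $M>0$, and $h\in L^2(\R)$,
\[
 \iint_{\R^2}\beta(x)\,|U(t)\Pi_{>M}h(x)|^2\,dxdt\lesssim M^{-1}\|\beta\|_{L^1}\|h\|^2 .
\]
\end{lemma}

\begin{proof}
Let $a\veps\le\min(1,c_0/2)$ and $B=1+\max|D|$. The function $\tau\mapsto a\veps\tau+D(\tau)$ maps $[0,1]$ into $[-B,B]$. On each interval from assumption A it is monotone, with slope at least $c_0/2$ in modulus. Hence for measurable $F\ge0$
\begin{align*}
 \int_\R F(r(t))\,dt&=\veps\sum_{n\in\mathbb Z}\int_0^1F\big(a\veps n+a\veps\tau+D(\tau)\big)\,d\tau\\
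 &\lesssim\veps\sum_{n\in\mathbb Z}\int_{-B}^BF(a\veps n+\rho)\,d\rho\lesssim\int_\R F(\rho)\,d\rho .
\end{align*}
By density we may assume that $\widehat h$ has compact support. Substituting $\xi^2$ as the variable on each half line and using Plancherel's theorem in $\rho$ gives, for every $x$,
\[
 \int_\R|T_\rho\Pi_{>M}h(x)|^2d\rho\lesssim\int_{|\xi|>M}\frac{|\widehat h(\xi)|^2}{|\xi|}\,d\xi\le M^{-1}\|h\|^2 .
\]
Combine the two bounds and integrate against $\beta$.
\end{proof}

The next result says that an integrable potential cannot amplify high frequencies before an exponentially long time. The dyadic splitting in its proof is that of Christ and Kiselev \cite{CK}, here with a logarithmic loss.

\begin{proposition}\label{prop:high}
Let $\beta\ge0$ with $\|\beta\|_{L^1}+\|\beta\|_{L^\infty}\le C_*$. There are $c_1,M_0>0$, depending only on $C_*,a,d_0$, with the following property. Let $M\ge M_0$ and $0<T\le e^{c_1M}$. Suppose that $Z=\Pi_{>M}Z\in\calC([0,T],L^2(\R,\C^4))$ solves
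\[
 i\partial_tZ+d\,\partial_x^2Z+\Pi_{>M}(W+F)=0,\qquad\text{where }|W(x,t)|\le\beta(x)|Z(x,t)| .
\]
Then
\[
 \sup_{0\le t\le T}\|Z(t)\|\le2\Big(\|Z(0)\|+\int_0^T\|F(t)\|\,dt\Big).
\]
\end{proposition}

\begin{proof}
Let $b=\sqrt\beta$ and let $\|\cdot\|_*$ be the norm of $L^2(\R\times[0,T])$. By Lemma \ref{lem:smoothing}, the operator $\Gamma h=b\,U(\cdot)\Pi_{>M}h$ from $L^2(\R)$ to this space has $\|\Gamma\|^2\lesssim C_*/M$. Consider
\[
 \mathcal RG(t)=b\int_0^tU(t)U(t')^{-1}\Pi_{>M}\,b\,G(t')\,dt' .
\]
Let $k\ge0$ be the least integer with $2^{-k}T\le1/M$. Up to a null set, $\{0<t'<t<T\}$ is the disjoint union of $2^k$ diagonal triangles and $k$ generations of squares. In generation $l=0,\dots,k-1$ the squares are $\{t\in I_+,\ t'\in I_-\}$, where $I_-$ and $I_+$ are the left and right halves of a dyadic subinterval of $[0,T]$ of length $2^{-l}T$.

One generation contributes the operator $\sum\mathbf 1_{I_+}\Gamma\Gamma^*\mathbf 1_{I_-}$. Its norm is at most $\|\Gamma\|^2$, because the intervals are disjoint. The triangles contribute at most $\|\beta\|_{L^\infty}/M$. Thus
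\[
 \|\mathcal R\|\lesssim C_*\frac{1+\log(1+MT)}{M}.
\]
For small $c_1$ and large $M_0$ we therefore have $\|\mathcal R\|\le1/2$ and $\|\Gamma\|^2\le1/2$.

Write $W=bG$ with $|G|\le b|Z|$, and let $J=\|Z(0)\|+\int_0^T\|F\|\,dt$. Duhamel's formula and Minkowski's inequality give $\|bZ\|_*\le\|\Gamma\|J+\frac12\|bZ\|_*$. Hence $\|G\|_*\le2\|\Gamma\|J$, and
\[
 \|Z(t)\|\le J+\|\Gamma^*(\mathbf 1_{[0,t]}G)\|\le J+2\|\Gamma\|^2J\le2J.\qedhere
\]
\end{proof}

\section{Almost conservation of a discrete energy}\label{sec:energy}
Let $0<\kappa\le1$ be a small constant, to be fixed shortly, and put
\[
 N=\Big(\frac{\kappa}{a\veps}\Big)^{1/2},\qquad\Pi=\Pi_{\le N},\qquad X_N=\Pi L^2(\R).
\]
We give $X_N$ the $L^2$ norm. For $g\in X_N$ let $w$ solve the truncated equation
\begin{equation}\label{eq:truncated}
 i\partial_tw+d\,\partial_x^2w+\Pi P(w)=0,\qquad w(0)=g .
\end{equation}
The twisted function $z=U^{-1}w$ solves the ordinary differential equation $\dot z=iU^{-1}\Pi P(Uz)$ in $X_N$, which conserves $\|z\|$. The period map $\Psi g=w(\veps)$ commutes with constant phases and is given by
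\begin{equation}\label{eq:Psi}
 \Psi g=T_{a\veps}(g+iG),\qquad G=\int_0^\veps U(t)^{-1}\Pi P(w(t))\,dt .
\end{equation}

On $X_N$ we have $\|w\|_{L^\infty}^2\lesssim N\|w\|^2$. So on the ball $\|w\|\le2\sqrt\lambda$ the map $\Pi P$ and its first two derivatives are $O(N)$. By Gronwall's inequality, $g\mapsto G$ is $O(\veps N)$ in $\calC^2$ on this ball, and $\veps N\to0$ as $\veps\to0$. Also $\|T_{a\veps}-1\|\le\kappa$ on $X_N$. Thus $\Psi-\id=O(\kappa)$ in $\calC^2$ once $\veps$ is small, depending on $\kappa$.

On the shell $\sqrt\lambda/2\le\|g\|\le2\sqrt\lambda$ we define
\[
 \theta(g)=\arg\la g,\Psi g\ra,\qquad\Phi(g)=e^{-i\theta(g)}\Psi g,\qquad\Delta(g)=\Phi(g)-g .
\]
Since $\la g,\Psi g\ra/\|g\|^2=1+O(\kappa)$ in $\calC^2$, both $\theta$ and $\Delta$ are $O(\kappa)$ in $\calC^2$. We now fix $\kappa$ so small that
\begin{equation}\label{eq:kappa}
 |\theta|\le1,\qquad\|\Delta\|\le\sqrt\lambda/2,\qquad\|\mathrm d\Delta\|\le1 .
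\end{equation}
On the sphere $\Sigma=\{g\in X_N:\|g\|^2=\lambda\}$ we consider the \emph{discrete energy}
\[
 \calE(g)=\calA(g)-\frac\lambda2\theta(g),\qquad\calA(g)=\frac14\int_0^\veps\|w(t)\|_{L^4}^4\,dt .
\]
It is bounded and, like $\theta$, invariant under constant phases. Let
\[
 m=\inf_\Sigma\calE,\qquad Y(g)=(\calE(g)-m)^{1/2}.
\]

\begin{proposition}\label{prop:energy}
For $g,\tilde g\in\Sigma$ we have
\begin{enumerate}
\item $|Y(g)-Y(\tilde g)|\lesssim\|g-\tilde g\|$,
\item $\|\Delta(g)\|\lesssim Y(g)$,
\item $|\calE(\Psi g)-\calE(g)|\lesssim\|\Delta(g)\|^3$, and hence $Y(\Psi g)\le Y(g)+CY(g)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first compute $\mathrm d\calE$. Let $\zeta(t)$ be the derivative of $z(t)$ with respect to $g$ in the direction $h\in X_N$. Since $\re\la w,P'(w)k\ra=3\re\la P(w),k\ra$ for all $k$,
\[
 \frac{d}{dt}\im\la z,\zeta\ra=-\re\la P(w),U\zeta\ra+\re\la w,P'(w)U\zeta\ra=2\re\la P(w),U\zeta\ra .
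\]
Integrating over $[0,\veps]$ gives
\[
 \im\la\Psi g,\mathrm d\Psi(g)h\ra-\im\la g,h\ra=2\,\mathrm d\calA(g)h .
\]
Put $y=\Phi(g)$ and $k=\mathrm d\Phi(g)h=e^{-i\theta}\mathrm d\Psi(g)h-i(\mathrm d\theta(g)h)\,y$. Because $\|y\|^2=\lambda$, we get $\im\la y,k\ra-\im\la g,h\ra=2\,\mathrm d\calE(g)h$. The number $\la g,\Phi(g)\ra$ is always real, and differentiating this fact gives $\im\la y,h\ra-\im\la g,k\ra=0$. The sum of the last two identities is
\begin{equation}\label{eq:gradient}
 \mathrm d\calE(g)h=\frac12\im\big\la\Delta(g),\,2h+\mathrm d\Delta(g)h\big\ra\qquad(g\in\Sigma).
\end{equation}

Along a great circle of $\Sigma$, parametrized by arc length, $\calE-m$ is a non--negative function $p$ on $\R$. By \eqref{eq:gradient}, $p'$ has a Lipschitz constant $L\lesssim1$. Minimizing $0\le p(s)+p'(s)s'+Ls'^2/2$ over $s'$ shows $p'^2\le2Lp$. So $\sqrt p$ is uniformly Lipschitz, which proves (i). It also shows that $|\mathrm d\calE(g)h|\lesssim Y(g)\|h\|$ whenever $h$ is tangent to $\Sigma$ at $g$.

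Write $\Delta=\Delta(g)$ and $A=\mathrm d\Delta(g)$. The vector $i\Delta$ is tangent, since $\la g,\Delta\ra$ is real. By \eqref{eq:gradient} and \eqref{eq:kappa}, $\mathrm d\calE(g)(i\Delta)\ge\frac12\|\Delta\|^2$. This proves (ii).

For (iii), join $g$ to $\Phi(g)$ by the path $\gamma(s)=\sqrt\lambda\,(g+s\Delta)/\|g+s\Delta\|$ in $\Sigma$, $0\le s\le1$. Since $\|g+s\Delta\|^2=\lambda-s(1-s)\|\Delta\|^2$, we have
\[
 \gamma(s)=g+s\Delta+O(\|\Delta\|^2),\qquad\gamma'(s)=\Delta+O(\|\Delta\|^2).
\]
Formula \eqref{eq:gradient} at $\gamma(s)$ and the $\calC^2$ bound for $\Delta$ yield
\begin{align*}
 \frac{d}{ds}\calE(\gamma(s))&=\frac12\im\la\Delta+sA\Delta,\,2\Delta+A\Delta\ra+O(\|\Delta\|^3)\\
 &=\Big(\frac12-s\Big)\im\la\Delta,A\Delta\ra+O(\|\Delta\|^3).
\end{align*}
The first term has integral zero over $[0,1]$. As $\calE(\Psi g)=\calE(\Phi(g))$, the first claim in (iii) follows. Together with (ii) it gives $Y(\Psi g)^2\le Y(g)^2(1+CY(g))$, which implies the second.
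\end{proof}

It follows that approximate orbits leave a near minimizer at most polynomially fast.

\begin{corollary}\label{cor:orbits}
There is $c_2>0$ such that the following holds. Let $K\ge1$, $\mu>0$, and $K^2\mu\le c_2$. Let $f,g_0,\dots,g_n\in\Sigma$ with $n\le K$ and
\[
 Y(f)\le\mu,\qquad\|g_0-f\|\le\mu,\qquad\|g_{j+1}-\Psi g_j\|\le\mu\quad(0\le j<n).
\]
Then $\|g_n-e^{in\theta(f)}f\|\lesssim K^3\mu$.
\end{corollary}

\begin{proof}
Put $Y_j=Y(g_j)$. Proposition \ref{prop:energy} gives a constant $C$ with $Y_0\le C\mu$ and $Y_{j+1}\le Y_j+CY_j^2+C\mu$. If $4C^2K^2\mu\le1$, induction gives $Y_j\le2C(j+1)\mu$ for $j\le n$. Therefore
\[
 \|g_{j+1}-e^{i\theta(g_j)}g_j\|\le\mu+\|\Delta(g_j)\|\lesssim K\mu .
\]
With $\Theta_j=\sum_{l<j}\theta(g_l)$, summation shows $\|g_j-e^{i\Theta_j}f\|\lesssim K^2\mu$. Since $\theta$ is Lipschitz on $\Sigma$ and phase invariant, $|\theta(g_j)-\theta(f)|\lesssim K^2\mu$. Thus $|\Theta_n-n\theta(f)|\lesssim K^3\mu$, and the claim follows.
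\end{proof}

\section{Construction of the pulse}\label{sec:pulse}
We first compare the discrete energy with the Gabitov--Turitsyn energy.

\begin{lemma}\label{lem:compare}
\begin{enumerate}
\item There is $R>0$, independent of $\veps$, such that $\calE(g)>0$ for all $g\in\Sigma$ with $\|g\|_{H^1}>R$.
\item If $g\in\Sigma$ and $\|g\|_{H^3}\le R'$, then, with constants depending also on $R'$,
\[
 \sup_{0\le t\le\veps}\|w(t)-T_{D(t/\veps)}g\|_{H^1}\lesssim\veps,\qquad|\theta(g)|\lesssim\veps,\qquad|\calE(g)-\veps E(g)|\lesssim\veps^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|P(w)\|_{H^1}\lesssim\|w\|_{L^\infty}^2\|w\|_{H^1}\lesssim N\|w\|_{H^1}$. Hence $\|w(t)\|_{H^1}\le2\|g\|_{H^1}$ on $[0,\veps]$. From $\|w\|_{L^\infty}^2\le\|w\|\|w'\|$ we then get $\|G\|\lesssim\veps\|g\|_{H^1}$ in \eqref{eq:Psi}. As $a\veps\xi^2\le1$ on the support of $\widehat g$,
\[
 \im\la g,\Psi g\ra\le-\int\sin(a\veps\xi^2)|\widehat g|^2d\xi+C\veps\|g\|_{H^1}\le-\frac{a\veps}2\|g'\|^2+C\veps\|g\|_{H^1}.
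\]
For large $\|g\|_{H^1}$ this is negative, so $\theta(g)<0$. Since $\calA\ge0$, this proves (i).

In (ii), \eqref{eq:algebra} gives $z(t)=g+O(\veps)$ in $H^1$, and $T_{at}g=g+O(\veps)$ in $H^1$ for $0\le t\le\veps$. So both $w(t)$ and $U(t)g$ equal $T_{D(t/\veps)}g+O(\veps)$ in $H^1$. It follows that
\[
 \calA(g)=\veps\calN(g)+O(\veps^2),\qquad\la g,G\ra=\int_0^\veps\la Ug,P(w)\ra\,dt=4\veps\calN(g)+O(\veps^2).
\]
By \eqref{eq:Psi},
\[
 \la g,\Psi g\ra=\lambda+i\veps\big(4\calN(g)-a\|g'\|^2\big)+O(\veps^2).
\]
Thus $\lambda\theta(g)=\veps(4\calN(g)-a\|g'\|^2)+O(\veps^2)$, and the remaining claims follow.
\end{proof}

We do not need an exact minimizer of $\calE$. Choose any $f=f_\veps\in\Sigma$ with
\begin{equation}\label{eq:choice}
 Y(f)\le e^{-1/\veps},\qquad\text{and put}\qquad\theta_\veps=\theta(f),\qquad\omega_\veps=\theta_\veps/\veps .
\end{equation}
From now on $w$ is the solution of \eqref{eq:truncated} with $w(0)=f$.

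\begin{proposition}\label{prop:pulse}
There is $\sigma>0$, independent of $\veps$, such that
\[
 \sup_{0\le t\le\veps}\|w(t)\|_{2\sigma}\lesssim1 .
\]
Moreover, $1\lesssim\omega_\veps\lesssim1$ and $\dist_{H^1}(f_\veps,S_\lambda)\to0$ as $\veps\to0$.
\end{proposition}

\begin{proof}
Any function of mass $\lambda$ whose Fourier transform has compact support lies in $\Sigma$ for small $\veps$. Such functions are dense in $\{g\in H^1:\|g\|^2=\lambda\}$. So Lemma \ref{lem:compare}(ii) and \eqref{eq:choice} give
\begin{equation}\label{eq:upper}
 \limsup_{\veps\to0}\veps^{-1}\calE(f_\veps)\le E_\lambda<0 .
\end{equation}
By Lemma \ref{lem:compare}(i), $\|f\|_{H^1}\le R$. Since $\calA\ge0$, we also get $\theta_\veps\ge-2\calE(f)/\lambda\gtrsim\veps$.

Let $\Delta=\Delta(f)$. Then $\|\Delta\|\lesssim e^{-1/\veps}$ by Proposition \ref{prop:energy}(ii). The identity $\Psi f=e^{i\theta_\veps}(f+\Delta)$ and \eqref{eq:Psi} read
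\[
 \big(e^{i(\theta_\veps+a\veps\xi^2)}-1\big)\widehat f=i\widehat G-e^{i(\theta_\veps+a\veps\xi^2)}\widehat\Delta .
\]
For $|\xi|\le N$ we have $0<\theta_\veps+a\veps\xi^2\le2$. Hence
\begin{equation}\label{eq:elliptic}
 (1+\xi^2)|\widehat f|\lesssim\veps^{-1}\big(|\widehat G|+|\widehat\Delta|\big).
\end{equation}

Suppose that $0\le s\le1$ and $\|f\|_s\le4R$. The one period bound and \eqref{eq:algebra} give $\|G\|_s\lesssim\veps$. Also $\|\Delta\|_s\lesssim(1+N)e^{N-1/\veps}\le\veps$. Splitting the frequencies at a level $L\ge1$ and using \eqref{eq:elliptic} above it, we obtain
\[
 \|f\|_s\le e^{sL}R+CL^{-2}.
\]
Fix $L$ with $CL^{-2}\le R$ and let $2\sigma=L^{-1}\log2$. For $s\le2\sigma$, the bound $\|f\|_s\le4R$ then implies $\|f\|_s\le3R$. The function $s\mapsto\|f\|_s$ is continuous because $f\in X_N$, and $\|f\|_0\le R$. Therefore $\|f\|_{2\sigma}\le3R$, and the one period bound gives the first claim.

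In particular $\|f\|_{H^3}\lesssim1$. Lemma \ref{lem:compare}(ii) now gives $\omega_\veps\lesssim1$ and, with \eqref{eq:upper}, $E(f_\veps)\to E_\lambda$. The last claim follows from \eqref{eq:compact}.
\end{proof}

\section{Persistence for positive average dispersion}\label{sec:positive}
Define the pulse by
\[
 \vphi(t)=e^{in\theta_\veps}w(t-n\veps)\qquad\text{for }n\veps\le t<(n+1)\veps,\quad n=0,1,2,\dots
\]
On each of these intervals it solves the truncated equation, and $\|\vphi(t)\|_{2\sigma}\lesssim1$. Write $\Pi_h=\Pi_{>N/2}$. We first bound the high frequency part of the linearized flow, both in $H^1$ and in an analytic norm.

\begin{lemma}\label{lem:linearized}
There is $c_3>0$ such that for $s\in\{0,\sigma\}$ and $T\le e^{c_3N}$ the solution of
\begin{equation}\label{eq:linearized}
 i\partial_th+d\,\partial_x^2h+\Pi_h\big(P'(\vphi)h+F\big)=0,\qquad h(0)=\Pi_hh(0),
\end{equation}
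satisfies
\[
 \sup_{0\le t\le T}\|h(t)\|_s\lesssim\|h(0)\|_s+\int_0^T\|F(t)\|_s\,dt .
\]
\end{lemma}

\begin{proof}
Assume that the right hand side is finite. By \eqref{eq:algebra}, equation \eqref{eq:linearized} has a unique solution which is continuous in the norm $\|\cdot\|_s$.

Let $\Lambda_\pm$ be the Fourier multiplier $e^{\pm s\xi}$. Then $\Lambda_\pm(h_1h_2)=(\Lambda_\pm h_1)(\Lambda_\pm h_2)$ and $\Lambda_\pm\overline h=\overline{\Lambda_\mp h}$. Let $L$ range over the four operators $\Lambda_\pm$, $\partial_x\Lambda_\pm$, and put $Z=(Lh)_L$. The norms $\|Z\|$ and $\|h\|_s$ are comparable. By the product rules just stated and Leibniz' rule, $W=(L[P'(\vphi)h])_L$ satisfies $|W|\le\beta|Z|$ with
\[
 \beta(x)=C\sum_L\sup_{t\ge0}|L\vphi(x,t)|^2\le C\sum_L\sup_{0\le t\le\veps}|Lw(x,t)|^2 .
\]
So the claim follows from Proposition \ref{prop:high} with $M=N/2$, once we know that $\|\beta\|_{L^1}+\|\beta\|_{L^\infty}\lesssim1$.

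The $L^\infty$ bound is immediate from Proposition \ref{prop:pulse}. For the $L^1$ bound, let $B=1+\max|D|$ and
\[
 k^*(x)=\sup_{|\rho|\le B}|T_\rho k(x)|\le|k(x)|+\int_{-B}^B|T_\rho k''(x)|\,d\rho .
\]
Then $\|k^*\|\lesssim\|k\|_{H^2}$. Since $w(t)=T_{r(t)}\big(f+\int_0^t\dot z\,dt'\big)$ and $|r(t)|\le B$ on $[0,\veps]$,
\[
 \sup_{0\le t\le\veps}|Lw(t)|\le(Lf)^*+\int_0^\veps(L\dot z(t'))^*\,dt' .
\]
Now $\|Lk\|_{H^2}\lesssim\|k\|_{2\sigma}$, and $\|f\|_{2\sigma}+\|\dot z\|_{2\sigma}\lesssim1$ by Proposition \ref{prop:pulse} and \eqref{eq:algebra}. So the right hand side is bounded in $L^2(\R)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
The properties of $f_\veps$ and $\omega_\veps$ are in Proposition \ref{prop:pulse}. Let $c=(\kappa/a)^{1/2}\min(\sigma/2,c_3)$ and $K=\delta^{-1/10}$. For small $\veps$, \eqref{eq:delta} implies
\begin{equation}\label{eq:parameters}
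 e^{-1/\veps}\le e^{-\sigma N/2}\le\delta,\qquad K\le e^{c_3N},\qquad N\lesssim\veps^{-1/2}\le K^{1/2}.
\end{equation}
We prove \eqref{eq:strobo} by induction. It holds for $n=0$. Let $1\le n\le K$ and assume it for $0,\dots,n-1$. No constant below depends on $n$.

\smallskip\noindent
\emph{Step 1: Closeness during each period.} On each period $\vphi$ solves \eqref{eq:main} up to the error $\Pi_{>N}P(\vphi)$, whose $H^1$ norm is $O(e^{-2\sigma N})=O(\delta)$. Start from the times $j\veps$ with $j<n$, and apply the one period bound, \eqref{eq:algebra}, and Gronwall's inequality. This shows that $u$ exists on $[0,n\veps]$ and
\begin{equation}\label{eq:close}
 \|u(t)\|_{H^1}\lesssim1,\qquad\|u(t)-\vphi(t)\|_{H^1}\lesssim\delta^{1/2}\qquad(0\le t<n\veps).
\end{equation}

\noindent
\emph{Step 2: High frequencies.} Since $P'(\vphi)\vphi=3P(\vphi)$, the function $h=\Pi_hu$ solves \eqref{eq:linearized} with $F=F_1+F_2$, where
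\[
 F_1=P(u)-P(\vphi)-P'(\vphi)(u-\vphi),\qquad F_2=P'(\vphi)\Pi_{\le N/2}u-2P(\vphi).
\]
By \eqref{eq:algebra} and \eqref{eq:close}, $\|F_1\|_{H^1}\lesssim\delta$ and $\|F_2\|_\sigma\lesssim e^{\sigma N/2}$.

Split $h=h_1+h_2$. Here $h_1$ solves \eqref{eq:linearized} with forcing $F_1$ and datum $\Pi_h(u_0-f)$, and $h_2$ solves it with forcing $F_2$ and datum $\Pi_hf$. As $n\veps\le K\le e^{c_3N}$, Lemma \ref{lem:linearized} gives
\[
 \|h_1(t)\|_{H^1}\lesssim K\delta,\qquad\|h_2(t)\|_\sigma\lesssim Ke^{\sigma N/2}.
\]
Therefore, for $0\le t\le n\veps$,
\begin{equation}\label{eq:tail}
 \|\Pi_{>N}u(t)\|_{H^1}\le\|h_1(t)\|_{H^1}+e^{-\sigma N}\|h_2(t)\|_\sigma\lesssim K\delta .
\end{equation}

\noindent
\emph{Step 3: Low frequencies.} The function $\Pi u$ solves the truncated equation up to the error $\Pi(P(u)-P(\Pi u))$. By \eqref{eq:close} and \eqref{eq:tail}, this error is $O(K\delta)$ in $L^2$. The truncated nonlinearity has Lipschitz constant $O(N)$ on the ball $\|w\|\le2\sqrt\lambda$, and $\veps N\lesssim1$. So Gronwall's inequality gives
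\[
 \|\Pi u((j+1)\veps)-\Psi(\Pi u(j\veps))\|\lesssim K\delta\qquad(0\le j<n).
\]
Mass conservation and \eqref{eq:tail} show that $\|\Pi u(j\veps)\|=\sqrt\lambda+O(K\delta)$. Hence the normalized functions
\[
 g_j=\sqrt\lambda\,\frac{\Pi u(j\veps)}{\|\Pi u(j\veps)\|}\in\Sigma
\]
differ from $\Pi u(j\veps)$ by $O(K\delta)$ in $L^2$. Recall that $\Psi$ is Lipschitz and that $Y(f)\le\delta$ by \eqref{eq:choice} and \eqref{eq:parameters}. Thus the $g_j$ satisfy the hypotheses of Corollary \ref{cor:orbits} with $\mu=CK\delta$; note that $K^2\mu=C\delta^{7/10}$ is small. We conclude that
\[
 \|\Pi u(n\veps)-e^{in\theta_\veps}f\|\lesssim K^4\delta .
\]

\noindent
\emph{Step 4: Conclusion.} On $X_N$ the $H^1$ norm is at most $1+N$ times the $L^2$ norm. With \eqref{eq:tail} and \eqref{eq:parameters} we get
\[
 \|u(n\veps)-e^{in\theta_\veps}f\|_{H^1}\lesssim NK^4\delta\lesssim K^{9/2}\delta=\delta^{11/20}.
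\]
Since $\delta\le\veps^{10}$, the left hand side is at most $\delta^{1/2}$ for small $\veps$. This closes the induction and proves \eqref{eq:strobo}.

Step 1 now gives $\|u(t)-\vphi(t)\|_{H^1}\lesssim\delta^{1/2}\le\veps$ for all $0\le t\le\veps K$. By Lemma \ref{lem:compare}(ii), $\vphi(t)=e^{i\omega_\veps t}T_{D(t/\veps)}f+O(\veps)$ in $H^1$ for all $t\ge0$. This proves \eqref{eq:shape}. For the last statement of the theorem take $\delta=e^{-c/\sqrt\veps}$.
\end{proof}

\section{Orbital stability for zero average dispersion}\label{sec:zero}
Now let $\dav=0$. In the variable $\tau=t/\veps$, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:fast}
 u(\tau)=T_{D(\tau)}\Big(u_0+i\veps\int_0^\tau T_{D(\tau')}^{-1}P(u(\tau'))\,d\tau'\Big),
\end{equation}
and we consider solutions in $\calC(\R,L^2)\cap L^6_{\mathrm{loc}}(\R,L^6)$. Since $\psi$ is bounded, Strichartz' inequality gives
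\begin{equation}\label{eq:strichartz}
 \|T_{D(\cdot)}f\|_{L^6(\R\times[0,1])}\lesssim\|f\|,
\end{equation}
see \cite[Lemma 2.2]{CHL}. By H\"older's inequality,
\begin{equation}\label{eq:holder}
 \int_0^1\|u_1u_2u_3\|\,d\tau\le\prod_{j=1}^3\|u_j\|_{L^6(\R\times[0,1])}.
\end{equation}

We complexify \eqref{eq:fast} by treating $u$ and $\overline u$ as independent unknowns $u$ and $\tilde u$, and by allowing $\veps\in\C$. The data lie in $\mathcal H=L^2(\R)\times L^2(\R)$ with the maximum norm, and $L^2(\R)$ is identified with the real subspace $\{(f,\overline f)\}$. Let $B_\rho$ be the closed ball of radius $\rho$ in $\mathcal H$, and let $\rho_0=2\sqrt\lambda$.

By \eqref{eq:strichartz}, \eqref{eq:holder}, and Minkowski's inequality, Picard iteration converges in $L^6(\R\times[0,1])$, uniformly for $|\veps|\le\veps_*$ and data in $B_{3\rho_0}$, if $\veps_*$ is small. So the period map $\Psi_\veps$ is holomorphic in $\veps$ and the data, and
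\begin{equation}\label{eq:near}
 \|\Psi_\veps g-g\|\le C_0|\veps|\qquad(g\in B_{2\rho_0}).
\end{equation}
The coefficient of $\veps^k$ in $\Psi_\veps$ is a bounded homogeneous polynomial of degree $2k+1$. On real data, the coefficient of $\veps$ is $iQ$.

For real $\veps$ and real data, the twisted solution $v=T_D^{-1}u$ is absolutely continuous in $L^2(\R)$, and it moves by $O(\veps)$ during a period. Differentiating $\|v\|^2$ shows that the mass is conserved. Hence solutions with $\|u_0\|\le\rho_0$ are global. In the same way, $\Psi_\veps$ preserves the form $\Omega(h,k)=\im\la k,h\ra$: for twisted solutions $h,k$ of the linearized equation,
\[
 \frac{d}{d\tau}\Omega(h,k)=\veps\re\la T_Dk,P'(u)T_Dh\ra-\veps\re\la P'(u)T_Dk,T_Dh\ra=0 .
\]
We extend $\Omega$ to a bounded complex bilinear form on $\mathcal H$. Polynomial identities on the real subspace then extend to $\mathcal H$.

\begin{proposition}\label{prop:formal}
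There are polynomials $H_k$ on $\mathcal H$, $k\ge1$, and a constant $C_1$ such that $H_1=\calN$ on real data,
\[
 \sup_{B_{2\rho_0}}|H_k|\le(C_1k)^k,
\]
and $H=\sum_{k\ge1}\veps^kH_k$ satisfies $H\circ\Psi_\veps=H$ as a formal power series in $\veps$.
\end{proposition}

\begin{proof}
On formal power series in $\veps$ with polynomial coefficients, let $\mathcal KF=F\circ\Psi_\veps$. The operator $\mathcal K-1$ raises the order in $\veps$ by at least one. So
\[
 \Psi^s=\sum_{j\ge0}\binom sj(\mathcal K-1)^j\,\id
\]
is a formal series whose coefficients are polynomials in $s$. For integers $s\ge0$ it is the $s$--th iterate of $\Psi_\veps$. The identities
\[
 \Psi^{s'+s}=\Psi^{s'}\circ\Psi^s,\qquad\Omega(\mathrm d\Psi^sh,\mathrm d\Psi^sh')=\Omega(h,h')
\]
hold for all integers $s,s'\ge0$. At each order in $\veps$ they are polynomial in $s,s'$, so they hold for all real $s,s'$. Put
\begin{equation}\label{eq:log}
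 V=\partial_s\Psi^s|_{s=0}=\sum_{j\ge1}\frac{(-1)^{j-1}}j(\mathcal K-1)^j\,\id=\sum_{k\ge1}\veps^kV_k .
\end{equation}
Each $V_k$ is homogeneous of degree $2k+1$, and $V_1=iQ$ on real data.

Differentiating the two identities shows that $\partial_s\Psi^s=V\circ\Psi^s$ and that $\Omega(\mathrm dV_k\,h,h')$ is symmetric in $h,h'$. Define
\[
 H_k(g)=\frac{\Omega(V_k(g),g)}{2k+2}.
\]
Then $H_1=\calN$ on real data. The symmetry and Euler's identity give $\mathrm dH_k(g)h=\Omega(V_k(g),h)$. Therefore $\partial_s(H\circ\Psi^s)=\Omega(V,V)\circ\Psi^s=0$, and $s=1$ gives $H\circ\Psi_\veps=H$.

Let $c_4=\min(\veps_*,\rho_0/C_0)$. For $|\veps|\le c_4/k$, \eqref{eq:near} shows that the first $k$ iterates of $\Psi_\veps$ map $B_{\rho_0}$ into $B_{2\rho_0}$. So the terms with $j\le k$ in \eqref{eq:log} add up to a holomorphic function of $\veps$ which is bounded by $2^{k+2}\rho_0$ on $B_{\rho_0}$. Its $k$--th Taylor coefficient is $V_k$. Cauchy's inequality gives
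\[
 \sup_{B_{\rho_0}}\|V_k\|\le2^{k+2}\rho_0\,(k/c_4)^k,
\]
and the bound for $H_k$ follows by homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
We may assume that $C_1\ge1/c_4$. For an integer $l\ge1$ let $H^{(l)}=\sum_{k\le l}\veps^kH_k$ and $\nu=1/(2C_1l)$. For $|\veps|\le\nu$ we have $|H^{(l)}|\le1$ on $B_{2\rho_0}$. Hence for $g\in B_{\rho_0}$ the function
\[
 \veps\mapsto H^{(l)}(\Psi_\veps g)-H^{(l)}(g)
\]
is holomorphic and bounded by $2$ on this disc. By Proposition \ref{prop:formal} it vanishes to order at least $l+1$ at zero. The Schwarz lemma bounds it by $2(|\veps|/\nu)^{l+1}$.

Given a small $\veps>0$, take $l=\lfloor1/(2eC_1\veps)\rfloor$. Then $\veps/\nu\le1/e$, so
\[
 |H^{(l)}(\Psi_\veps g)-H^{(l)}(g)|\le2e^{-l}.
\]
On real data in $B_{\rho_0}$ we also have
\[
 |H^{(l)}-\veps\calN|\le\sum_{k=2}^l(C_1k\veps)^k\le C_1^2\veps^2\sum_{k\ge2}k^22^{2-k}\lesssim\veps^2 .
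\]
By mass conservation, all iterates of $u_0$ stay in $B_{\rho_0}$. Summing over $n$ periods gives
\[
 |\calN(\Psi_\veps^nu_0)-\calN(u_0)|\lesssim\veps+n\veps^{-1}e^{-l}.
\]
Let $c=1/(4eC_1)$. For $n\veps\le e^{c/\veps}$ the right hand side is $O(\veps)$. Since $v$ moves by $O(\veps)$ during a period and $E=-\calN$ is Lipschitz on bounded subsets of $L^2(\R)$, this proves \eqref{eq:adiabatic}.

Suppose that the stability statement fails for some $\eta>0$. Then there are $\veps_n\to0$, data $u_{0,n}$ with $\dist_{L^2}(u_{0,n},S_\lambda)\to0$, and times $0\le t_n\le e^{c/\veps_n}$ such that $\dist_{L^2}(v_n(t_n),S_\lambda)\ge\eta$. Mass conservation and \eqref{eq:adiabatic} give $\|v_n(t_n)\|^2\to\lambda$ and $E(v_n(t_n))\to E_\lambda$. After multiplication by constants tending to one, $v_n(t_n)$ is a minimizing sequence of mass $\lambda$. This contradicts \eqref{eq:compact}.
\end{proof}

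\begin{thebibliography}{99}
\small

\bibitem{BFG} D.~Bambusi, E.~Faou, and B.~Gr\'ebert, \textit{Existence and stability of ground states for fully discrete approximations of the nonlinear Schr\"odinger equation.} Numer. Math. \textbf{123} (2013), 461--492.

\bibitem{BG} G.~Benettin and A.~Giorgilli, \textit{On the Hamiltonian interpolation of near--to--the--identity symplectic mappings with application to symplectic integration algorithms.} J. Stat. Phys. \textbf{74} (1994), 1117--1143.

\bibitem{CMV} L.~Campos, J.~Murphy, and T.~Van Hoose, \textit{Averaging for the dispersion--managed NLS.} arXiv:2205.11009.

\bibitem{CaLi} T.~Cazenave and P.--L.~Lions, \textit{Orbital stability of standing waves for some nonlinear Schr\"odinger equations.} Comm. Math. Phys. \textbf{85} (1982), 549--561.

\bibitem{CHL17} M.--R.~Choi, D.~Hundertmark, and Y.--R.~Lee, \textit{Thresholds for existence of dispersion management solitons for general nonlinearities.} SIAM J. Math. Anal. \textbf{49} (2017), 1519--1569.

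\bibitem{CHL} M.--R.~Choi, D.~Hundertmark, and Y.--R.~Lee, \textit{Well--posedness of dispersion managed nonlinear Schr\"odinger equations.} J. Math. Anal. Appl. \textbf{522} (2023), 126938.

\bibitem{CKL} M.--R.~Choi, Y.~Kang, and Y.--R.~Lee, \textit{On dispersion managed nonlinear Schr\"odinger equations with lumped amplification.} J. Math. Phys. \textbf{62} (2021), 071506.

\bibitem{CL} M.--R.~Choi and Y.--R.~Lee, \textit{Averaging of dispersion managed nonlinear Schr\"odinger equations.} Nonlinearity \textbf{35} (2022), 2121--2133.

\bibitem{CK} M.~Christ and A.~Kiselev, \textit{Maximal functions associated to filtrations.} J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{GT} I.~Gabitov and S.~K.~Turitsyn, \textit{Averaged pulse dynamics in a cascaded transmission system with passive dispersion compensation.} Opt. Lett. \textbf{21} (1996), 327--329.

\bibitem{GV} V.~Gelfreich and A.~Vieiro, \textit{Interpolating vector fields for near identity maps and averaging.} Nonlinearity \textbf{31} (2018), 4263--4289.

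\bibitem{GH} W.~Green and D.~Hundertmark, \textit{Exponential decay of dispersion managed solitons for general dispersion profiles.} Lett. Math. Phys. \textbf{106} (2016), 221--249.

\bibitem{HKS} D.~Hundertmark, P.~Kunstmann, and R.~Schnaubelt, \textit{Stability of dispersion managed solitons for vanishing average dispersion.} Arch. Math. \textbf{104} (2015), 283--288.

\bibitem{HL} D.~Hundertmark and Y.--R.~Lee, \textit{On non--local variational problems with lack of compactness related to non--linear optics.} J. Nonlinear Sci. \textbf{22} (2012), 1--38.

\bibitem{KPV} C.~E.~Kenig, G.~Ponce, and L.~Vega, \textit{Oscillatory integrals and regularity of dispersive equations.} Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{Kunze} M.~Kunze, \textit{On a variational problem with lack of compactness related to the Strichartz inequality.} Calc. Var. Partial Differential Equations \textbf{19} (2004), 307--336.

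\bibitem{MS} K.~Matthies and A.~Scheel, \textit{Exponential averaging for Hamiltonian evolution equations.} Trans. Amer. Math. Soc. \textbf{355} (2003), 747--773.

\bibitem{Murphy} J.~Murphy, \textit{A note on averaging for the dispersion--managed NLS.} arXiv:2403.00945.

\bibitem{Neishtadt} A.~I.~Neishtadt, \textit{The separation of motions in systems with rapidly rotating phase.} J. Appl. Math. Mech. \textbf{48} (1984), 133--139.

\bibitem{NDFK} J.~H.~B.~Nijhof, N.~J.~Doran, W.~Forysiak, and F.~M.~Knox, \textit{Stable soliton--like propagation in dispersion managed systems with net anomalous, zero and normal dispersion.} Electron. Lett. \textbf{33} (1997), 1726--1727.

\bibitem{Ozawa} T.~Ozawa, \textit{Remarks on proofs of conservation laws for nonlinear Schr\"odinger equations.} Calc. Var. Partial Differential Equations \textbf{25} (2006), 403--408.

\bibitem{PY} D.~E.~Pelinovsky and J.~Yang, \textit{Parametric resonance and radiative decay of dispersion--managed solitons.} SIAM J. Appl. Math. \textbf{64} (2004), 1360--1382.

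\bibitem{PZ} D.~E.~Pelinovsky and V.~Zharnitsky, \textit{Averaging of dispersion--managed solitons: existence and stability.} SIAM J. Appl. Math. \textbf{63} (2003), 745--776.

\bibitem{TBF} S.~K.~Turitsyn, B.~Bale, and M.~P.~Fedoruk, \textit{Dispersion--managed solitons in fibre systems and lasers.} Phys. Rep. \textbf{521} (2012), 135--203.

\bibitem{YK} T.--S.~Yang and W.~L.~Kath, \textit{Radiation loss of dispersion--managed solitons in optical fibers.} Phys. D \textbf{149} (2001), 80--94.

\bibitem{ZGJT} V.~Zharnitsky, E.~Grenier, C.~K.~R.~T.~Jones, and S.~K.~Turitsyn, \textit{Stabilizing effects of dispersion management.} Phys. D \textbf{152--153} (2001), 794--817.

\end{thebibliography}
\end{document}
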